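\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\FTM}{\textsc{FTM}}
\newcommand{\calG}{{\cal G}}
\newcommand{\opt}{\mathrm{opt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Fault-Tolerant Medians on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The $k$-median problem is hard in general, but admits efficient algorithms on
trees. In its {\em fault-tolerant} version, each client $c$ pays the sum of its
distances to the $r_c$ closest open facilities. This version is known to be easy
on lines and on hierarchically well-separated trees, whereas its complexity on
general trees has remained open. We show that it is strongly NP-hard, and
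W[1]-hard with respect to $k$, already on stars and on trees with three leaves.
We then prove that there are no other obstacles: on a minor-closed class of graphs
the problem is polynomial-time solvable if the class omits some star and some
tree with three leaves, and NP-hard otherwise. On trees, hardness persists when
all clients have the same requirement. We complement these results with an
$n^{O(r)}$-time algorithm for trees, where $r=\max_c r_c$, whose exponent is
optimal up to a constant factor under the Exponential Time Hypothesis, and with a
quasi-polynomial approximation scheme.
\end{abstract}

\section{Introduction}
Choosing a small set of facilities to serve a population of clients is a basic
task in combinatorial optimization. When facilities may fail, a client needs to be
connected to several of them. This leads to the {\em fault-tolerant} versions of
facility location and $k$-median \citep{JV04,SS08}, where each client $c$ has a
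requirement $r_c$ and pays for its $r_c$ closest open facilities. The same
objective arises in committee selection, when each voter cares about several
members of the committee \citep{SFL16,BSS18}.

As these problems are NP-hard, much of the literature deals with approximation.
For fault-tolerant $k$-median, \citet{SS08} give a constant-factor algorithm for
equal requirements, and \citet{HHLLS16} give one for arbitrary requirements.
Another approach is to restrict the underlying network. For ordinary $k$-median,
trees are the classic tractable case \citep{KH79,Tam96}. In the fault-tolerant
setting, \citet{HHLLS16} point out that it is unclear how to extend the usual dynamic
program even on a line. They use linear programming instead, and obtain exact
polynomial-time algorithms for lines and for hierarchically well-separated trees
(HSTs) with clients and facilities at the leaves. Their proof rests on total
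unimodularity, as do the algorithms of \citet{Pet18} and \citet{PL20} for committee
selection on a line and on a circle.

These results leave open whether fault-tolerant $k$-median is tractable on
general trees, and we are not aware of an exact polynomial-time algorithm or a
hardness proof for this case. Some related problems are known to be hard on trees, but for reasons
that do not apply here. \citet{CP14} consider a different model, in which an
adversary closes facilities after they have been chosen. \citet{PYCE22} consider
voters whose rankings are single-peaked on a tree; such rankings need not be
induced by distances in the tree.

In this paper, we answer the question in the negative, assuming P${}\neq{}$NP.
Perhaps surprisingly, a single branching vertex suffices: the problem is strongly
NP-hard on {\em tripods}, i.e., on three paths with a common endpoint, even if all
edges have unit length. It is also strongly NP-hard on stars. (Our stars have edges
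of different lengths, so, unlike in an HST, the distances between their leaves do
not form an ultrametric.) We then show that, on a minor-closed class of graphs,
stars and tripods are the only source of hardness. Finally, we determine how the
running time on trees has to depend on the largest requirement, and give a
quasi-polynomial approximation scheme. Table~\ref{tab:results} provides a summary.

\begin{table}
\begin{center}
\begin{tabular}{l|l|l}
network & complexity & reference\\
\hline
paths, HSTs & poly & \citet{HHLLS16}\\
tripods & NP-hard, no $f(k)\,n^{o(k)}$ & Theorem~\ref{thm:tripod}\\
stars & NP-hard, W[1]-hard for $k$ & Theorem~\ref{thm:star}\\
trees, all $r_c=r$ & NP-hard, no $f(r)\,n^{o(r)}$ & Corollary~\ref{cor:uniform}\\
no large star or tripod minor & poly & Theorem~\ref{thm:dichotomy}\\
trees & $n^{O(r)}$, quasi-polynomial scheme & Theorem~\ref{thm:dp}
\end{tabular}
\caption{The complexity of fault-tolerant $k$-median. The lower bounds on running
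times assume the Exponential Time Hypothesis.}
\label{tab:results}
\end{center}
\end{table}

\section{Basic Definitions}
For integers $a,b$, let $[a:b]=\{a,a+1,\dots,b\}$. A {\em network} is a connected
graph $G=(V,E)$ with non-negative integer edge lengths; we denote its
shortest-path distance by $d$.

\begin{definition}
An instance of {\sc Fault-Tolerant $k$-Median} (\FTM) consists of a network, a set
$F$ of {\em facilities}, a set $C$ of {\em clients}, a {\em requirement} $r_c\ge1$
for each $c\in C$, and an integer $k$ with $\max_c r_c\le k\le|F|$. Every facility
and every client is located at a vertex, and several of them may share a vertex. A
{\em solution} is a set $S\subseteq F$ of $k$ {\em open} facilities. Client $c$
{\em pays} the sum of the $r_c$ smallest among the distances $d(c,f)$, $f\in S$.
The {\em cost} of $S$ is the sum of all payments, and the goal is to minimize it.
\end{definition}

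We write $n$ for the size of the instance, $r$ for the largest requirement, and
$\opt$ for the optimal cost. Clients are listed one by one and carry no weights. An
instance is {\em uniform} if $r_c=r$ for all $c\in C$. The decision version asks if
$\opt$ is at most a given bound; it is clearly in NP.

The {\em star} $K_{1,t}$ has a {\em center} adjacent to $t$ leaves. The
{\em tripod} $Y_t$ consists of three paths with $t$ edges each, called {\em legs},
that share one endpoint, the {\em center}. The {\em depth} of a vertex is its
distance from the center. A class of graphs is {\em minor-closed} if it is closed
under deleting vertices, deleting edges and contracting edges.

Our reductions start from {\sc Clique}, which asks whether a graph $J$ with vertex
set $[1:\nu]$ has $\kappa$ pairwise adjacent vertices. We assume that
$2\le\kappa\le\nu$ and that $J$ has an edge. This problem is NP-complete and
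W[1]-hard with respect to $\kappa$ \citep{DF95}. Unless the Exponential Time
Hypothesis (ETH) fails, it cannot be solved in time $f(\kappa)\,\nu^{o(\kappa)}$
for any computable function $f$ \citep{CHKX06}.

For a function $g$ on an interval of integers, let $g''(b)=g(b+1)-2g(b)+g(b-1)$.
We say that $g$ is {\em concave} if $g''(b)\le0$ at every interior point $b$.

\section{Hardness Results}\label{sec:hardness}
Both of our constructions encode a variable by a group of facilities, exactly one
of which is open in any good solution. A client with a suitable requirement
always uses some of the groups and has to choose between two others. Its payment
then couples two variables.

\subsection{Tripods}
We first describe a family of objective functions that can be expressed on a
tripod. Consider variables $x_1,\dots,x_N$ with non-empty domains
$X_j\subseteq[-U:U]$, where $U\ge1$, and assign each variable to a leg
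$\lambda(j)\in\{1,2,3\}$. We say that a function $\Phi$ is {\em admissible} if
$$
\Phi(x)=\sum_{j}g_j(x_j)+\sum_{i<j,\ \lambda(i)\neq\lambda(j)}\varphi_{ij}(x_j-x_i),
$$
where the functions $g_j:[-U:U]\to\mathbb Z$ are arbitrary and the functions
$\varphi_{ij}:[-2U:2U]\to\mathbb Z$ are concave.

\begin{lemma}\label{lem:tripod}
Given an admissible function $\Phi$, with the tables of all $g_j$ and
$\varphi_{ij}$ written in unary, we can construct in polynomial time an integer $K$
and an instance of \FTM{} on a tripod with unit edge lengths such that $k=N+1$ and
$\opt=K+4\min_x\Phi(x)$.
\end{lemma}
\begin{proof}
We start by splitting $\Phi$ into simple terms. As functions of $z$, both $|z-b|$ and
$\min\{z,b\}$ have a single non-zero second difference. It occurs at $b$ and equals $2$
and $-1$, respectively. Hence, for every integer-valued function $g$ on an interval,
$$
2g(z)-\sum_{b:\,g''(b)>0}g''(b)\,|z-b|-\sum_{b:\,g''(b)<0}2|g''(b)|\min\{z,b\}
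$$
is an affine function with integer coefficients. If $g$ is concave, the first sum
is empty. Set $x_0=0$ and $\lambda(0)=0$. It follows that $2\Phi$ is the sum of an
affine function with integer coefficients and polynomially many terms, possibly
repeated, of two kinds:
\begin{itemize}
\item[(A)] $|x_j-b|$, where $j\ge1$ and $|b|\le U$;
\item[(B)] $\min\{x_j-x_i,b\}$, where $0\le i<j$, $\lambda(i)\neq\lambda(j)$ and
$|b|\le2U$.
\end{itemize}

Let $\Gamma=4U(N+4)$, $D_0=0$, and $D_j=(N+j)\Gamma$ for $j\in[1:N]$. Take the
tripod whose legs have $D_N+2U$ edges. For $j\ge1$, {\em window $j$} consists of
the vertices of leg $\lambda(j)$ whose depth is in $[D_j-2U:D_j+2U]$. Window $0$
consists of the center. Any two windows are at distance at least $\Gamma-4U>4U$.
We place one facility at the center and, for each $j\ge1$ and $y\in X_j$, one
facility in window $j$ at depth $D_j+2y$. We say that a solution is {\em proper}
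if it has one open facility in each window. Proper solutions correspond to vectors
$x\in X_1\times\dots\times X_N$, and for now we only consider these.

Let $A(j,b)$ be a client with requirement $1$ at depth $D_j+2b$ on leg
$\lambda(j)$. It uses the open facility of window $j$, and so it pays $2|x_j-b|$.

For a term of kind (B), place a client $B(i,j,b)$ on leg $\lambda(j)$ at depth
$$
a=\frac{D_j-D_i}{2}+b.
$$
This is an integer with $0<a\le N\Gamma+2U<D_1-2U$, so the client lies between the
center and all other windows. Its distance to the open facility of window $l$ is
therefore $e_l+2x_l$, where
$$
e_l=D_l-a\ \text{ if }\lambda(l)=\lambda(j),\qquad e_l=D_l+a\ \text{ otherwise}.
$$
In particular, $e_j-e_i=-2b$, so $|e_j-e_i|\le4U$. Consider an index
$l\notin\{i,j\}$. If $\lambda(l)=\lambda(j)$, then $|e_l-e_j|\ge\Gamma$, and otherwise
$|e_l-e_i|\ge\Gamma$. Thus, $e_l$ lies on the same side of $e_i$ and $e_j$, and
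differs from each of them by more than $4U$. Let
$P=\{l\notin\{i,j\}:e_l<e_i\}$. Regardless of $x$, the open facilities of the
windows in $P$ are closer to our client than those of windows $i$ and $j$, and all
the remaining ones are farther. We give the client requirement $|P|+1$. It then
pays $\sum_{l\in P}(e_l+2x_l)$ plus
$$
\min\{e_i+2x_i,\ e_j+2x_j\}=e_i+2x_i-2b+2\min\{x_j-x_i,b\}.
$$

We create one client for each term of kind (A) or (B). By the above, their total
payment is $4\Phi(x)+2\sum_{j\ge1}\mu_jx_j$ plus a constant, where the $\mu_j$
are integers of polynomial magnitude. If $\mu_j>0$, we add $\mu_j$ copies of
$A(j,U)$, each paying $2U-2x_j$. If $\mu_j<0$, we add $|\mu_j|$ copies of
$A(j,-U)$, each paying $2U+2x_j$. The total payment is now $K_0+4\Phi(x)$ for a
constant $K_0$ that we can compute.

It remains to rule out solutions that are not proper. Let $M\ge1$ be at least the
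total payment of the clients created so far in some proper solution. We add
{\em guards}: $M$ clients with requirement $1$ at the center, and $M$ copies of
each of $A(j,U)$ and $A(j,-U)$ for every $j\ge1$. In every proper solution the
guards pay exactly $4UNM$. Since $k=N+1$, any other solution has a window with no
open facility, and the guards in that window pay at least
$M(\Gamma-4U)>4UNM+M$. Hence, optimal solutions are proper, and we can set
$K=K_0+4UNM$.
\end{proof}

Concave functions of differences may seem to be a rather limited tool. However,
any function becomes concave after subtracting a large enough square, and the third
leg allows us to cancel this square.

\begin{theorem}\label{thm:tripod}
\FTM{} is NP-complete and W[1]-hard with respect to $k$ on tripods with unit edge
lengths. Unless ETH fails, it cannot be solved on such tripods in time
$f(k)\,n^{o(k)}$ for any computable function $f$.
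\end{theorem}
\begin{proof}
Consider an instance $(J,\kappa)$ of {\sc Clique}, and let $U=\nu^2$. For each
$s\in[1:\kappa]$ we introduce three variables
$$
\alpha_s\in[1:\nu],\qquad\beta_s\in[-\nu:-1],\qquad
\gamma_s\in\{\nu,2\nu,\dots,\nu^2\},
$$
and assign them to legs $1$, $2$ and $3$, respectively. For $u,v\in[1:\nu]$, the
number $\nu v-u$ determines both $u$ and $v$. Define $\psi:[-2U:2U]\to\{0,1\}$ by
setting $\psi(\nu v-u)=0$ whenever $u$ and $v$ are adjacent in $J$, and $\psi(z)=1$
for all other $z$. Let $L=\kappa^2\nu^3$ and
$$
\Phi=\sum_{s<t}\Big(\psi(\gamma_t-\alpha_s)+2\gamma_t(\alpha_s+\beta_s)\Big)
+L\sum_s\Big((\alpha_s+\beta_s)^2+(\gamma_s+\nu\beta_s)^2\Big).
$$

We claim that $\Phi$ is admissible. Sums of admissible functions are admissible,
and a concave function of $p-q$ is also a concave function of $q-p$. If $p$ and $q$
are variables on different legs, then $2pq=-(p-q)^2+p^2+q^2$ is admissible. This
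takes care of the second sum and of the products $2\gamma_t\beta_s$. The remaining
terms can be written as
$$
\psi(\gamma_t-\alpha_s)+2\gamma_t\alpha_s=
\Big(\psi(\gamma_t-\alpha_s)-(\gamma_t-\alpha_s)^2\Big)+\gamma_t^2+\alpha_s^2,
$$
and $\psi(z)-z^2$ is concave because $\psi''\le2$.

The first sum in $\Phi$ is greater than $-\binom{\kappa}{2}\cdot2\nu^3>-L$. Hence,
$\Phi>0$ unless all squares in the second sum vanish. If they do, then
$\beta_s=-\alpha_s$ and $\gamma_s=\nu\alpha_s$ for all $s$. In this case $\Phi$
counts the pairs $s<t$ such that $\alpha_s$ and $\alpha_t$ are not adjacent, where
equal vertices count as not adjacent. Thus, $\min\Phi\le0$ if and only if $J$ has a
clique of size $\kappa$. All values involved are polynomial in $\nu$, so
Lemma~\ref{lem:tripod} gives a polynomial-time reduction with $k=3\kappa+1$.
\end{proof}

\subsection{Stars}
On a star, all clients rank the facilities in the same way, except that each
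client puts the facility at its own vertex first. This small difference
is already enough.

\begin{lemma}\label{lem:star}
Consider variables $x_1,\dots,x_N$ with non-empty domains $X_j\subseteq[1:U]$ and a
function
$$
\Phi(x)=\sum_jg_j(x_j)-\sum_{i<j}w_{ij}(x_j)\cdot x_i,
$$
where $g_j:X_j\to\mathbb Z$ and $w_{ij}:X_j\to\mathbb Z_{\ge0}$. If $U$ and all tables
are given in unary, we can construct in polynomial time an integer $T$ and an
instance of \FTM{} on a star, with $k=N+1$ and polynomially bounded edge lengths,
such that $\opt<T$ if and only if $\min_x\Phi(x)\le0$.
\end{lemma}
\begin{proof}
Let $\Gamma=2U+1$ and $Q=N(N+1)\Gamma$. For each $j\in[1:N]$ and $y\in X_j$ the star
has a leaf $(j,y)$ at depth $h(j,y)=j\Gamma+y$. There is one facility at each
vertex. A solution is {\em proper} if it consists of the center and leaves
$(1,x_1),\dots,(N,x_N)$. We create four groups of clients.

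The first group contains, for all $i<j$ and $y\in X_j$, exactly $Q\cdot w_{ij}(y)$
clients with requirement $i+1$ at leaf $(j,y)$. Consider such a client and a proper
solution $x$, and let $h=h(j,y)$. If $x_j\neq y$, the client uses the center and
the leaves $(1,x_1),\dots,(i,x_i)$. If $x_j=y$, it uses its own leaf instead of
$(i,x_i)$. Writing $\chi$ for the indicator of $x_j=y$, we see that it pays
$$
(i+1)h+\sum_{l\le i}(l\Gamma+x_l)-\chi\cdot(h+i\Gamma)-\chi\cdot x_i.
$$
Only the last term depends on two variables. Therefore, in a proper solution the
first group pays
\begin{equation}\label{eq:first}
Q\,\Phi(x)+\sum_jq(j,x_j),
\end{equation}
where $q$ is a polynomially bounded integer function on the leaves that we can
compute. Let $A=\max_f|q(f)|$ and $M=NA+Q$.

The second group contains $2M$ clients with requirement $t+1$ at the center for
each $t\in[1:N]$. The third group contains $\lfloor\rho(f)/h(f)\rfloor$ clients with
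requirement $1$ at each leaf $f=(p,y)$, where
$$
\rho(f)=M\big(2(N+1-p)\,h(f)+\Gamma p^2\big)+q(f)\ge0.
$$
Take any solution $S$ that contains the center. Let $f_1,\dots,f_N$ be its leaves in
the order of increasing depth, with $f_i=(p_i,y_i)$. The second group pays
$2M\sum_i(N+1-i)h(f_i)$. A client of the third group at $f$ pays $0$ if $f\in S$
and $h(f)$ otherwise. Hence, this group pays $Z-\sum_i\rho(f_i)+\theta$, where
$Z=\sum_fh(f)\lfloor\rho(f)/h(f)\rfloor$ and $0\le\theta<\sum_ih(f_i)<Q$. We have
$$
2(p_i-i)\,h(f_i)-\Gamma p_i^2=\Gamma(p_i-i)^2+2(p_i-i)y_i-\Gamma i^2.
$$
Thus, with $K=Z-M\Gamma\sum_ii^2$, the second and third groups together pay
\begin{equation}\label{eq:second}
K+M\sum_i\Big(\Gamma(p_i-i)^2+2(p_i-i)y_i\Big)-\sum_iq(f_i)+\theta.
\end{equation}
The $i$-th summand of the first sum is $0$ if $p_i=i$, and at least
$\Gamma-2U=1$ otherwise. If $S$ is proper, then by \eqref{eq:first} and
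\eqref{eq:second} the three groups pay $K+Q\,\Phi(x)+\theta$. If it is not, they pay
at least $K+M-NA=K+Q$.

The fourth group consists of $|K|+Q$ clients with requirement $1$ at the center.
They pay nothing if the center is open, and at least $K+Q$ otherwise. Consequently,
a solution costs less than $T=K+Q$ if and only if it is proper and satisfies
$\Phi(x)\le0$.
\end{proof}

\begin{theorem}\label{thm:star}
\FTM{} is strongly NP-complete and W[1]-hard with respect to $k$ on stars, even if
there is exactly one facility at each vertex.
\end{theorem}
\begin{proof}
Consider an instance $(J,\kappa)$ of {\sc Clique}. Number the ordered pairs of
adjacent vertices of $J$, and let $(u(y),v(y))$ be the $y$-th pair. We use variables
$x_1,\dots,x_\kappa\in[1:\nu]$, followed by a variable $x_{st}$ for each
$1\le s<t\le\kappa$, which ranges over the numbers of these pairs. Let
$$
\Phi=\sum_{s<t}\Big(\big(x_s-u(x_{st})\big)^2+\big(x_t-v(x_{st})\big)^2\Big).
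$$
Expanding the squares shows that $\Phi$ has the form required by
Lemma~\ref{lem:star}, with $U=\nu^2$. Moreover, $\min\Phi\le0$ if and only if $J$
has a clique of size $\kappa$. We obtain an instance with
$k=\kappa+\binom{\kappa}{2}+1$.
\end{proof}

\subsection{Uniform requirements}
Our reductions use clients with many different requirements. This can be avoided by
attaching further leaves to the tree.

\begin{corollary}\label{cor:uniform}
Uniform \FTM{} is strongly NP-complete on trees, even on rooted trees in which every
vertex is at most two edges away from the root. On trees, it is W[1]-hard with
respect to $r$ and, unless ETH fails, cannot be solved in time $f(r)\,n^{o(r)}$.
\end{corollary}
\begin{proof}
Take an instance on a tree, and let $\Lambda$ exceed both its diameter and the cost
of some solution. Move each client $c$ to a new leaf of its own, attached to its old
location by an edge of length $\Lambda$. Place $k-r_c$ new facilities at this leaf.
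Give every client requirement $k$, and allow $k+\sum_c(k-r_c)$ open facilities. Let
$R=\sum_cr_c$, where $r_c$ denotes the old requirement.

Suppose that a solution opens all new facilities, together with a set $S$ of $k$
old ones. Then $c$ uses the facilities at its own leaf and its $r_c$ closest members
of $S$, since the new facilities of other clients are at distance at least $2\Lambda$.
The cost is thus $\Lambda R$ plus the cost of $S$ in the old instance. In any other
solution, each client $c$ uses at least $r_c$ facilities outside its leaf, and some
client uses more. Such a solution costs at least $\Lambda R+\Lambda$. Hence, the
optimum grows by exactly $\Lambda R$. The new requirement is the old value of $k$, so the
claims follow from Theorems~\ref{thm:star} and~\ref{thm:tripod}.
\end{proof}

\section{Algorithms for Restricted Networks}\label{sec:algorithms}
We now turn to positive results. We first show that \FTM{} is easy when large stars
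and tripods are excluded, and then consider what can be achieved on arbitrary trees.

\subsection{Minor-closed classes}
An {\em arc} of a cyclic order is a set of consecutive elements, which may be empty
or contain all of them. The following lemma says that our graphs behave like a
circle, apart from a bounded number of vertices. Its first step is a weak form of a
known connection between degrees and spanning trees with many leaves \citep{KW91}.

\begin{lemma}\label{lem:arcs}
Let $t\ge3$, and let $G=(V,E)$ be a connected graph that has neither $K_{1,t}$ nor
$Y_t$ as a minor. Then we can find in polynomial time a set $X$ of $O(t^5)$ vertices
and a cyclic order of $V\setminus X$ such that every connected set of vertices
intersects $V\setminus X$ in an arc.
\end{lemma}
\begin{proof}
In this proof, distances are measured in numbers of edges. All degrees in $G$ are
less than $t$. Further, every spanning tree has fewer than $t$ leaves, as we
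can contract its internal vertices to obtain a star. In particular, fewer than $t$
vertices have degree at most $1$. Suppose that $t^3$ vertices have degree at least
$3$. Fewer than $t^2$ vertices lie within distance $2$ of any given vertex, so we can
greedily choose $t$ vertices of degree at least $3$ whose pairwise distances are at
least $3$. The edges incident to them form a forest, which extends to a spanning tree.
This tree has $t$ vertices of degree at least $3$ and hence more than $t$ leaves, a
contradiction. Thus, the set $V_0$ of vertices whose degree is not $2$ has size less
than $t^3+t$.

If $V_0=\emptyset$, then $G$ is a cycle and we take $X=\emptyset$. Otherwise,
$G-V_0$ consists of at most $t|V_0|$ paths, each attached to $V_0$ at both ends. Call
such a path {\em long} if it has at least $2t$ vertices. Let $X$ consist of $V_0$ and
the vertices of all paths that are not long, so that $|X|=O(t^5)$.

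Each component of $G[X]$ is joined to $V\setminus X$ by at most two edges. Indeed,
given three such edges, we could contract the component and follow each edge for
$t$ vertices along its long path. These three walks are disjoint, even if two of them
enter the same path from opposite ends, so we would obtain $Y_t$. Hence, contracting
every component of $G[X]$ produces a connected graph of maximum degree at most $2$,
i.e., a path or a cycle. We order $V\setminus X$ along it. Contractions map
connected sets to connected sets, and the claim follows.
\end{proof}

Our algorithm follows \citet{Pet18} in expressing the objective through nested
sets of facilities, and \citet{PL20} in replacing an arc by its complement.

\begin{theorem}\label{thm:dichotomy}
Let $\calG$ be a minor-closed class of graphs. If $\calG$ contains all stars or all
tripods, then \FTM{} on networks from $\calG$ is strongly NP-complete and W[1]-hard
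with respect to $k$. Otherwise, it can be solved in polynomial time.
\end{theorem}
\begin{proof}
The first claim follows from Theorems~\ref{thm:tripod} and~\ref{thm:star}. For the
second claim, there is a constant $t\ge3$ such that no graph in $\calG$ has $K_{1,t}$
or $Y_t$ as a minor. We apply Lemma~\ref{lem:arcs} and try all possibilities for
the number of open facilities at each vertex of $X$; there are at most
$(k+1)^{|X|}$ of them. Facilities at the same vertex are interchangeable. It thus
remains to choose a given number $k'$ of facilities from the set $F'$ of facilities
outside $X$. We list $F'$ along the cyclic order, starting at any vertex and keeping
facilities at the same vertex together.

Fix a client $c$, let $0=\rho_0<\dots<\rho_m$ be the distinct elements of
$\{0\}\cup\{d(c,f):f\in F\}$, and let $B_i=\{f\in F:d(c,f)\le\rho_i\}$. Among the
facilities used by $c$ in a solution $S$, exactly $\max\{0,r_c-|S\cap B_i|\}$ are
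farther than $\rho_i$. Therefore, $c$ pays
$$
\sum_{i=0}^{m-1}(\rho_{i+1}-\rho_i)\max\{0,\ r_c-|S\cap B_i|\}.
$$
The vertices within distance $\rho_i$ of $c$ form a connected set. So $B_i\cap F'$ is
an interval of our list or the complement of an interval.

Introduce a variable $z_f\in[0,1]$ for each $f\in F'$, write
$z(I)=\sum_{f\in I}z_f$, and require $z(F')=k'$. The cost is a sum of terms
$w\cdot\max\{0,b-z(I)\}$, where $w\ge0$, the number $b$ is an integer, and $I$ is an
interval or the complement of an interval. Replace each such term by $w\cdot y$,
where $y\ge0$ is a new variable. If $I$ is an interval, we require $y+z(I)\ge b$.
Otherwise, we require the equivalent inequality $y-z(F'\setminus I)\ge b-k'$.

In each constraint, the non-zero coefficients of the variables $z_f$ are consecutive
and are all $1$ or all $-1$. Each variable $y$ occurs in one constraint, with
coefficient $1$. Matrices with consecutive ones in each row are totally unimodular,
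and this property is preserved by negating rows and by adding unit rows or columns
\citep[Chapter~19]{Sch86}. Hence, if our linear program is feasible, it has an
integral optimal solution, which can be found in polynomial time. We output the best
solution over all guesses.
\end{proof}

The same classification holds for {\em fault-tolerant facility location}, where
facilities have opening costs and any number of them may be opened.

\begin{corollary}
Fault-tolerant facility location on networks from a minor-closed class $\calG$ is
strongly NP-hard if $\calG$ contains all stars or all tripods, and can be solved in
polynomial time otherwise.
\end{corollary}
\begin{proof}
For the algorithm, we try all values of $k$, open the cheapest facilities at each
vertex of $X$, and add the opening costs to the linear objective. For hardness, take
an instance of \FTM{} and let $Q$ exceed $k$ times its diameter. Replace each client
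by $Q$ copies, and add one client with requirement $k$, who always pays less than $Q$.
Give all facilities the same opening cost $W$, larger than any possible total
payment. Then an optimal solution opens exactly $k$ facilities, and its value lies in
$[kW+Q\cdot\opt:kW+Q\cdot\opt+Q-1]$.
\end{proof}

\subsection{Arbitrary trees}
For trees we use dynamic programming. Both parts of the next theorem rely on
standard ideas, namely, recording the closest facilities outside a subtree
\citep{KH79,Tam96} and rounding distances \citep{ARR98}. Their purpose is to show
how little room there is for strengthening the results of Section~\ref{sec:hardness}.

\begin{theorem}\label{thm:dp}
Given an instance of \FTM{} on a tree, we can find an optimal solution in time
$n^{O(r)}$. For every $\varepsilon\in(0,\frac12]$, we can find a solution of cost at
most $(1+\varepsilon)\opt$ in time $n^{O(\log(n/\varepsilon)/\varepsilon)}$.
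\end{theorem}
\begin{proof}
By adding edges of length $0$, we may assume that the tree is rooted, that every
internal vertex has two children, and that every client and every facility has a leaf
of its own. Let $\delta(v)$ be the distance from $v$ to the root. The {\em coordinate}
of a facility $f$ at $v$ is $\delta(f)$ if $f$ is in the subtree of $v$, and
$\delta(v)-d(v,f)$ otherwise. Given a solution, let the {\em profiles} $I_v$ and $O_v$
be the multisets of coordinates of the open facilities inside and outside this
subtree. If $v$ has children $u$ and $u'$, then
\begin{equation}\label{eq:profiles}
I_v=I_u\uplus I_{u'},\qquad O_u=O_v\uplus\{2\delta(v)-x:x\in I_{u'}\},
\end{equation}
and symmetrically for $O_{u'}$. A client $c$ at a leaf $v$ pays the sum of the $r_c$
smallest numbers $\delta(v)-z$ with $z\in O_v$, or $\infty$ if there are fewer than
$r_c$ of them.

Suppose that, after each application of \eqref{eq:profiles}, we compress the new
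profile by a fixed rule, and that we compute payments from compressed profiles. Let
$T(v,\ell,I,O)$ be the least total payment of the clients in the subtree of $v$,
over all ways to open $\ell$ facilities in this subtree with compressed inside
profile $I$, given the compressed outside profile $O$. These values are immediate at
the leaves. At an internal vertex, we minimize the sum of the children's values over
all $\ell_u+\ell_{u'}=\ell$ and all pairs $I_u,I_{u'}$ that produce $I$; the profiles
$O_u$ and $O_{u'}$ are then determined. We output a solution that attains
$\min_IT(\mathrm{root},k,I,\emptyset)$. The running time is polynomial in $n$ and in
the number of compressed profiles at a vertex.

For the exact algorithm, we keep only the $r$ coordinates closest to $\delta(v)$. This
does not change any payment, and leaves $n^{O(r)}$ profiles at each vertex.

For the approximation scheme, let $g(s)$ be the largest power of two that is at most
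$\max\{1,\varepsilon s\}$. Call an integer $x$ {\em $v$-round} if it is divisible by
$g(|x-\delta(v)|)$. We compress profiles at $v$ by rounding inside coordinates up, and
outside coordinates down, to the nearest $v$-round integer. This moves a coordinate
$x$ by at most $2\varepsilon s$, where $s=|x-\delta(v)|$. Indeed, if $\varepsilon s<2$,
then $x$ is $v$-round. Otherwise, $g(2s)\le2\varepsilon s\le s$, so the next multiple of
$g(2s)$ in the direction of rounding is within $2s$ of $\delta(v)$ and is therefore
$v$-round.

Importantly, the errors do not accumulate. As an inside coordinate is passed towards
the root, or an outside coordinate is passed towards a leaf, $\delta(v)$ moves away
from it. The set of round integers beyond the coordinate can then only shrink.
Hence, successive roundings in one direction have the same effect as the last of
them alone. On its way from a facility $f$ to a client $c$, a coordinate is thus
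effectively rounded twice: once just below their lowest common ancestor, and once at
$c$. The resulting estimate of $d(c,f)$ lies between $d(c,f)$ and
$(1+2\varepsilon)^2d(c,f)$, so we find a solution of cost at most
$(1+2\varepsilon)^2\opt$. If the diameter is at most $\Delta$, where $\Delta\ge2$, all
coordinates at $v$ are within $4\Delta$ of $\delta(v)$. This range contains
$O(\log(\Delta)/\varepsilon)$ round integers, which gives
$n^{O(\log(\Delta)/\varepsilon)}$ profiles.

Finally, we reduce $\Delta$ by scaling the input tree first. Try all possibilities for
the largest distance $\Lambda$ between a client and a facility that it uses in an
optimal solution. Then $\Lambda\le\opt\le n^2\Lambda$. If $\Lambda=0$, replace all
positive lengths by $1$. Otherwise, truncate all lengths to $7n^2\Lambda$, round them
up to multiples of $\varepsilon\Lambda/n^3$, and use this quantity as the unit of length.
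Now $\Delta$ is polynomial in $n/\varepsilon$. There are at most $n^2$ connections, with
at most $n$ edges each, so the optimum grows by at most $\varepsilon\Lambda$. In the
original units, we therefore find a solution whose modified cost is at most
$(1+2\varepsilon)^2(1+\varepsilon)\opt\le6n^2\Lambda$. It uses no truncated edge, so its
true cost is no larger. Replacing $\varepsilon$ by $\varepsilon/10$ completes the proof.
\end{proof}

By Corollary~\ref{cor:uniform}, the exponent $O(r)$ cannot be improved to $o(r)$ under
ETH, even for uniform instances. The second part of Theorem~\ref{thm:dp} shows that
\FTM{} on trees is not APX-hard unless NP has quasi-polynomial algorithms.

\section{Conclusions and Open Problems}
We have shown that fault tolerance makes the $k$-median problem hard on trees, and we
have classified all minor-closed classes of networks by the complexity of this
problem. The tractable classes are those whose members look like a path or a cycle
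outside a bounded set of vertices. On tripods, one cannot even substantially
improve on trying all sets of $k$ facilities, unless ETH fails.

Several questions remain. Strong NP-hardness rules out a fully polynomial
approximation scheme on trees, and our scheme is only quasi-polynomial; we do not
know if there is a polynomial-time approximation scheme. Also, the proof of
Corollary~\ref{cor:uniform} adds many leaves, so our classification does not extend to
uniform instances, whose complexity on tripods is open. Finally, our reduction for stars
increases the parameter quadratically, and it would be interesting to know whether
stars admit an algorithm with running time $f(k)\,n^{o(k)}$.

\end{document}
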